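\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sm}{\setminus}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[2-knots with the same exterior and stabilisation distance]{2-knots with the same exterior \\ and large stabilisation distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
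We show that the exterior of a 2-knot does not determine the knot up to a bounded number of 1-handle stabilisations. For every $n$ we give two smooth 2-knots in $S^4$ whose exteriors are orientation-preservingly diffeomorphic and whose stabilisation distance is at least $n/2$, even topologically. The obstruction takes values in $\pi_4(S^3)$.

We also show that the connected sum of $n$ copies of the 6-twist spun trefoil is at distance exactly $n$ from its inverse and from its reverse.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{surface-knot} is a closed, connected, oriented, smooth surface $F\subseteq S^4$. It is a \emph{2-knot} if it is a sphere. We write $E_F$ for its exterior and $\pi(F):=\pi_1(E_F)$. Suppose that $h\cong D^2\times[0,1]$ is embedded in $S^4$ with $h\cap F=D^2\times\{0,1\}$. If replacing these two discs by $\partial D^2\times[0,1]$ is compatible with the orientation of $F$, the resulting surface is called a \emph{stabilisation} of $F$.

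Two surface-knots are \emph{equivalent} if a homeomorphism of $S^4$ carries one to the other, preserving all orientations. The (topological) \emph{stabilisation distance} $d(K,K')$ between two 2-knots is the least $k$ such that some $k$-fold stabilisations of $K$ and $K'$ are equivalent. It is finite~\cite{HK}, and it is a lower bound for its smooth analogue.

\subsection{2-knots with the same exterior}

Gluck~\cite{Gluck} proved that at most two 2-knots share a given exterior, up to orientations. That two can occur was shown by Cappell--Shaneson~\cite{CS} in homotopy 4-spheres, and by Gordon~\cite{Gordon} in $S^4$. The two knots differ by a single twist of order two along $S^1\times S^2$, which raises the question of whether one stabilisation, or at least a bounded number, always makes them equivalent. Our main result answers this in the negative.

\begin{theorem}\label{thm:gluck}
There are smooth 2-knots $K_0$ and $K_1$ in $S^4$ such that, for every $n\geq 1$, the exteriors of $\#^nK_0$ and $\#^nK_1$ are diffeomorphic, preserving the orientation and the homotopy class of the meridian, and
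\[ d(\#^nK_0,\#^nK_1)\geq n/2. \]
\end{theorem}

The knots $K_0$ and $K_1$ are a pair of Cappell--Shaneson knots. Stabilising one summand at a time gives a linear upper bound, so the order of growth in Theorem~\ref{thm:gluck} is optimal. As far as we know, no two 2-knots with the same oriented exterior and meridian were previously known to be at distance greater than one.

The usual lower bounds for the number of stabilisations come from the knot group. Miyazaki~\cite{Miyazaki} used the Alexander module to bound the distance to the unknot, and Miller--Powell~\c{}\cite{MP19} used its generating rank to study the distance between arbitrary 2-knots. For further bounds of this kind see~\cite{JKRS,Jablonowski}. No invariant of the oriented exterior and its meridian can separate the knots of Theorem~\ref{thm:gluck}. There is also a body of work on surfaces that are topologically but not smoothly isotopic. In that setting Baykur--Sunukjian~\cite{BS} showed that one stabilisation suffices for many examples, while Guth~\cite{Guth} found surfaces with boundary for which it does not.

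We deduce Theorem~\ref{thm:gluck} from a general obstruction. Let $\Gamma$ be a group that is normally generated by an element $t$. A \emph{$\Gamma$-colouring} of $F$ is a homomorphism $\phi\colon\pi(F)\to\Gamma$ sending a chosen meridian to $t$. In Section~\ref{sec:collapse} we associate with it a \emph{collapse class} $\Xi(F,\phi)$, in an abelian group that depends only on $(\Gamma,t)$.

\begin{theorem}\label{thm:obstruction}
Let $K$ and $K'$ be 2-knots with $d(K,K')=k$. There are elements $g_1,\dots,g_k$ in the commutator subgroup of $\pi(K)$ with the following property. If $\phi$ is a $\Gamma$-colouring of $K$ such that every $\phi(g_j)$ commutes with $t$, then there is a $\Gamma$-colouring $\phi'$ of $K'$ with
\[ \Xi(K,\phi)=\Xi(K',\phi'). \]
\end{theorem}

The collapse class is a version of the homotopy invariants of coloured knots studied by Fenn--Rourke--Sanderson~\cite{FRS} and Nosaka~\cite{Nosaka}. The closest precedent for Theorem~\ref{thm:obstruction} is the work of Iwakiri~\cite{Iwakiri}, who followed quandle cocycle invariants through 1-handle additions in order to bound the triple point cancelling number.

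The main new input is Proposition~\ref{prop:CS}, which shows that the collapse class detects the Gluck twist on every colouring that is nonzero modulo~$2$. For a suitable $\Gamma$, the colourings of $\#^nK_i$ form a module $R^n$, where $R$ is a ring with $R/2R\cong\F_8$. We find a $\Z/2$-valued reduction of $\Xi$ that vanishes identically for $\#^nK_0$, and that counts the coordinates outside $2R$ for $\#^nK_1$. A common stabilisation therefore produces a linear code over $\F_8$ in which all weights are even, and such a code has dimension at most $n/2$.

\subsection{The distance from a 2-knot to its inverse}

The \emph{reverse} $K^r$ is obtained by changing the orientation of $K$, and the \emph{inverse} $-K$ is the mirror image of $K^r$. The knots $K$ and $-K$ have the same group and the same meridian. Twist spun knots that are not equivalent to their reverses have long been known; see for example~\cite{Ruberman}. Here a reduction of $\Xi$ turns out to be positive definite, which allows us to compute the distance exactly.

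\begin{theorem}\label{thm:inverse}
Let $J$ be the 6-twist spun trefoil and let $J_n:=\#^nJ$. Then
\[ d(J_n,-J_n)=d(J_n,J_n^r)=n. \]
The same holds for the smooth stabilisation distance.
\end{theorem}

Since $n$ stabilisations unknot $J_n$, there is no shorter route from $J_n$ to its inverse than through the unknotted surface. Definiteness is used for the same purpose, namely to prevent cancellation in a connected sum, in the equivariant genus bounds of~\cite{MP23}.

Our bounds apply equally to the length of a regular homotopy, as considered in~\cite{JKRS}.

\begin{theorem}\label{thm:finger}
Every generic regular homotopy between $\#^nK_1$ and $\#^nK_0$ has at least $n/2$ finger moves. Every generic regular homotopy between $J_n$ and either $-J_n$ or $J_n^r$ has at least $n$ finger moves.
\end{theorem}

\begin{remark}\label{rem:further}
We make two comments on Theorem~\ref{thm:gluck}.
\begin{enumerate}
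\item The bound persists if equivalences are allowed to reverse the orientation of the surface, of $S^4$, or of both. We check this at the end of the proof.
\item We do not determine the exact distance. The constant $1/2$ cannot be improved using our $\Z/2$-valued invariant, which vanishes on the colourings $(a_1,a_1,a_2,a_2,\dots)$ when $n$ is even.
\end{enumerate}
\end{remark}

\subsubsection*{Organisation of the paper}

Section~\ref{sec:collapse} defines the collapse class and describes how it behaves under connected sum. Section~\ref{sec:computations} computes it for the Cappell--Shaneson knots and for the 6-twist spun trefoil. Section~\ref{sec:bound} studies the effect of stabilisations and finger moves, proves Theorem~\ref{thm:obstruction}, and combines this with the computations to obtain the remaining theorems.

\section{Colourings, collapse classes, and connected sums}\label{sec:collapse}

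In this section we set up the invariant. Throughout, $\Lambda:=\Z[t^{\pm1}]$. The base point of $E_F$ lies on $\partial E_F\cong F\times S^1$, and $\mu$ is the oriented meridian through it. The \emph{Alexander module} $\A(F)$ is the abelianisation of the commutator subgroup of $\pi(F)$, with $t$ acting as conjugation by $\mu$.

\subsection{The collapse class}

Fix a group $\Gamma$ and a normal generator $t$, and let $Z\leq\Gamma$ be the centraliser of $t$. Choose a based CW pair $(B,P)$ in which $B$ is a $K(\Gamma,1)$, $P$ is a $K(Z,1)$, and the inclusion induces $Z\leq\Gamma$. The space $B/P$ is simply connected, so a free homotopy class of maps $S^4\to B/P$ is an element of $\pi_4(B/P)$.

We will repeatedly use the following standard fact. Let $(X,A)$ be a based CW pair with $X$ and $A$ connected, and suppose given a based map from $A$ to a $K(G,1)$ and a compatible homomorphism $\pi_1(X)\to G$. Then the map has an extension to $X$ that induces this homomorphism, and the extension is unique up to homotopy rel.\ $A$.

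Let $\phi\colon\pi(F)\to\Gamma$ be a colouring, so $\phi(\mu)=t$. Since $\mu$ is central in $\pi_1(\partial E_F)$, this group is sent into $Z$. Applying the fact first to $\partial E_F$ and then to $E_F$, we see that $\phi$ is induced by a based map
\[ f\colon(E_F,\partial E_F)\to(B,P), \]
unique up to homotopy of pairs.

\begin{definition}\label{def:collapse}
The \emph{collapse class} $\Xi(F,\phi)\in\pi_4(B/P)$ is the class of the composition
\[ S^4\longrightarrow E_F/\partial E_F\xrightarrow{\ f\ }B/P, \]
in which the first map collapses the tubular neighbourhood of $F$.
\end{definition}

\begin{lemma}\label{lem:invariance}
An equivalence between surface-knots induces a bijection between their colourings that preserves $\Xi$. There is a bijection between the colourings of $F$ and those of $-F$ that changes the sign of $\Xi$.
\end{lemma}

\begin{proof}
Normal bundles of locally flat surfaces in 4-manifolds are unique up to ambient isotopy~\cite[Section~9.3]{FQ}. We may therefore assume that an equivalence respects the exteriors, and also their base points. It then takes meridian to meridian, and it has degree one as a map of $S^4$. This proves the first statement. A reflection taking $F$ to $-F$ reverses the orientations of both the surface and the ambient sphere. It therefore also takes meridian to meridian, but it has degree $-1$.
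\end{proof}

\subsection{Connected sums}

The group of a connected sum $K\#L$ of 2-knots is the free product of $\pi(K)$ and $\pi(L)$ amalgamated along $\langle\mu\rangle$, and $\A(K\#L)=\A(K)\oplus\A(L)$. Hence a colouring of $K\#L$ is the same as a pair $(\phi,\psi)$ of colourings of the summands.

\begin{proposition}\label{prop:additive}
For 2-knots $K$ and $L$ we have $\Xi(K\#L,(\phi,\psi))=\Xi(K,\phi)+\Xi(L,\psi)$.
\end{proposition}

\begin{proof}
Form the connected sum using small balls inside the tubular neighbourhoods $\nu K$ and $\nu L$. Then $S^4$ contains $E_K$ and $E_L$, on opposite sides of an equatorial 3-sphere. The remaining part of the exterior of $K\#L$ is its exterior in $\nu K\#\nu L$. By the Seifert--van Kampen theorem, the fundamental group of this part is generated by the meridian. We may therefore choose $f$ to send it into $P$. The resulting map $S^4\to B/P$ is constant away from $E_K\sqcup E_L$. In particular it is constant on the equator, and the two hemispheres contribute $\Xi(K,\phi)$ and $\Xi(L,\psi)$.
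\end{proof}

The \emph{Gluck twist} is the diffeomorphism $(z,x)\mapsto(z,\rho_z(x))$ of $S^1\times S^2$, where $\rho_z$ is rotation about the polar axis through the angle $z$. We call $(K,K')$ a \emph{Gluck pair} if there is an orientation-preserving diffeomorphism $E_K\to E_{K'}$ which restricts to the Gluck twist with respect to oriented parametrisations $D^2\times S^2$ of the two tubular neighbourhoods. The next lemma is well known.

\begin{lemma}\label{lem:gluck-sum}
If $(K,K')$ and $(L,L')$ are Gluck pairs, then so is $(K\#L,K'\#L')$.
\end{lemma}

\begin{proof}
Let $D_\pm$ be the northern and southern hemispheres of $S^2$. The exterior of $K\#L$ is obtained by gluing $S^1\times D_+\subseteq\partial E_K$ to $S^1\times D_-\subseteq\partial E_L$, using reflection in the equator of $S^2$. The Gluck twist preserves $S^1\times D_\pm$ and commutes with this reflection. The two given diffeomorphisms therefore glue together, and the result is the Gluck twist on the new boundary $(S^1\times D_-)\cup(S^1\times D_+)$.
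\end{proof}

\section{Computations of the collapse class}\label{sec:computations}

In each of our two examples we colour a knot by its own group. Surgery on the knot gives a closed aspherical 4-manifold, and the colourings correspond to self-maps of this manifold.

\subsection{A pair of Cappell--Shaneson knots}\label{sec:CS}

Let
\[ R:=\Z[\theta]/\big(\theta(\theta-1)^2-1\big). \]
This ring is free abelian of rank three, and we make it a $\Lambda$-module by letting $t$ act as $\theta$. We need two of its properties.
\begin{enumerate}
\item The element $\theta-1$ is a unit, and $\theta=(\theta-1)^{-2}$ is the square of a unit.
\item The defining polynomial is $\theta^3+\theta+1$ modulo $2$, so $R$ is a domain and $R/2R\cong\F_8$.
\end{enumerate}

Put $V:=R\otimes\R$ and $\Gamma:=R\rtimes\langle t\rangle$. Let $\Gamma$ act on $V\times\R$, with $R$ acting by translations of $V$ and with $t\cdot(x,s)=(\theta x,s+1)$. The quotient $N$ is an orientable 3-torus bundle over $S^1$, and is a $K(\Gamma,1)$. As $\theta-1$ is a unit, the commutator subgroup of $\Gamma$ is $R$, the element $t$ is a normal generator, and its centraliser is $\langle t\rangle$. So we take $B:=N$, and let $P$ be the circle covered by $\{0\}\times\R$.

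Orient $N$ and let $E:=N\sm\nu P$. The two framings of $P$ give two ways to glue $D^2\times S^2$ to $E$, which differ by the Gluck twist. The monodromy of $N$ is conjugate over $\Z$ to
\[ A_0=\begin{pmatrix}0&1&0\\0&1&1\\1&0&1\end{pmatrix}, \]
since $A_0$ has characteristic polynomial $x(x-1)^2-1$ and $e_1,A_0e_1,A_0^2e_1$ is a basis of $\Z^3$. The two closed manifolds are thus the Cappell--Shaneson homotopy spheres associated with $A_0$. Both are diffeomorphic to $S^4$, one by Akbulut--Kirby~\cite{AK} and Aitchison--Rubinstein~\cite{AR}, and the other by Gompf~\cite{Gompf91}; see also~\cite{Gompf10}. The cores $\{0\}\times S^2$, oriented so that their meridians represent $t$, form a Gluck pair of smooth 2-knots in $S^4$. Each has group $\Gamma$ and Alexander module $R$.

To name the two knots we use a parallelisation of $N$. The algebra $V$ is a product of copies of $\R$ and $\mathbb{C}$, and $\theta$ is the square of a unit, so $\theta=\exp(\ell)$ for some $\ell\in V$. For a basis $v_1,v_2,v_3$ of $V$, the vector fields
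\begin{equation}\label{eq:frame}
\partial_s,\quad \exp(s\ell)v_1,\quad \exp(s\ell)v_2,\quad \exp(s\ell)v_3
\end{equation}
on $V\times\R$ are $\Gamma$-invariant. They descend to a parallelisation of $N$, which defines a spin structure $\sigma_0$ on $E$. The only other spin structure is $\sigma_1:=\sigma_0+e$, where $e$ generates $H^1(E;\Z/2)$. These restrict to the two spin structures on $\partial E\cong S^1\times S^2$. Exactly one of the latter extends over $D^2\times S^2$, and the Gluck twist exchanges them.

\begin{definition}
For $i=0,1$, let $K_i$ be the knot in this Gluck pair for which the spin structure of $S^4$ restricts to $\sigma_i$ on $E$.
\end{definition}

Next we define the reduction of $\Xi$. A circle with a normal framing in a 4-manifold determines a loop of frames, consisting of the tangent vector followed by the normal frame. Let $C\subseteq N$ be a parallel copy of $P$, disjoint from $P$. Choose a normal framing of $C$ whose loop of frames, written in terms of \eqref{eq:frame}, is an essential loop in $GL_4(\R)$. This can be arranged by adding a twist if necessary. Let $c\colon N\to S^3$ be the Pontryagin--Thom map of the framed circle $C$, chosen to be constant on a tubular neighbourhood $W$ of $P$. It factors through $N/P$, and for any coloured surface-knot we set
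\[ \xi(F,\phi):=c_*\,\Xi(F,\phi)\in\pi_4(S^3)\cong\Z/2. \]

A $\Gamma$-colouring of $K_i$ is an endomorphism of $\Gamma$ fixing $t$. It restricts to a $\Lambda$-linear endomorphism of $R$. Hence the colourings are the maps $\phi_a$, for $a\in R$, given by $\phi_a(t)=t$ and $\phi_a(r)=ar$ for $r\in R$.

\begin{proposition}\label{prop:CS}
For every $a\in R$ we have
\[ \xi(K_0,\phi_a)=0\qquad\text{and}\qquad
\xi(K_1,\phi_a)=\begin{cases}0&\text{if }a\in2R,\\ 1&\text{if }a\notin2R.\end{cases} \]
\end{proposition}

\begin{proof}
If $a=0$ then $f$ can be taken to have image in $P$, and both invariants vanish. So suppose that $a\neq0$. The formula $(x,s)\mapsto(ax,s)$ defines a covering map $m_a\colon N\to N$ with $|R/aR|$ sheets. It fixes $P$, commutes with the projection to $S^1$, and induces $\phi_a$. Since $V$ is commutative, the derivative of $m_a$ with respect to \eqref{eq:frame} is a constant matrix $M$.

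Take $\nu P$ thin enough that $m_a$ sends its closure into $W$. As $W$ deformation retracts to $P$ and $c$ is constant on $W$, the class $\xi(K_i,\phi_a)$ is represented by $c\circ m_a|_E$, extended by the constant map over $D^2\times S^2$. It therefore corresponds to the link
\[ L:=m_a^{-1}(C)\subseteq E\subseteq S^4, \]
with the normal framing pulled back from $C$. Let $L_1,\dots,L_r$ be the components of $L$, and let $d_j$ be the degree of the covering $L_j\to C$.

We now use Pontryagin's description of $\pi_4(S^3)$~\cite{Pontryagin}. Each component of the frame bundle of $S^4$ has fundamental group $\Z/2$. If $\beta_j\in\Z/2$ is the class of the loop of frames of $L_j$, then the framed link $L$ represents
\[ \sum_{j=1}^r(\beta_j+1)\in\Z/2. \]
The class $\beta_j$ is obtained by evaluating the spin structure of $S^4$ on the loop. Here, if the frames are negatively oriented, we first change the sign of their last vector.

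In terms of \eqref{eq:frame}, the loop of frames of $L_j$ is $M^{-1}$ times the $d_j$-fold iterate of the loop of $C$. Thus $\sigma_0$ takes the value $d_j$ on it. Moreover $e([L_j])=d_j$. It follows that
\begin{equation}\label{eq:xi}
\xi(K_0,\phi_a)=\sum_{j=1}^r(d_j+1),\qquad
\xi(K_1,\phi_a)=\sum_{j=1}^r(d_j+1)+\sum_{j=1}^rd_j .
\end{equation}

The $d_j$ are the cycle lengths of the monodromy of $m_a$ along $C$. Since $C$ is homotopic to $P$, they are the cycle lengths of multiplication by $\theta$ on the finite set $a^{-1}R/R$. The sum $\sum_j(d_j+1)$ is, modulo $2$, the parity of this permutation. But $\theta$ is the square of a unit of $R$, so the permutation is a square and is even. Hence the first expression in \eqref{eq:xi} vanishes, and the second is the parity of $\sum_jd_j=|R/aR|$. This order is odd if and only if $R/(2R+aR)=0$. As $R/2R$ is a field, that holds exactly when $a\notin2R$.
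\end{proof}

Together with Lemma~\ref{lem:invariance}, this recovers the fact that $K_0$ and $K_1$ are inequivalent; compare~\cite{CS}.

\subsection{The 6-twist spun trefoil}\label{sec:nil}

Let $J$ be the 6-twist spun trefoil, and now let $\Gamma:=\pi(J)$ and $t:=\mu$. By Zeeman~\cite{Zeeman}, the manifold $N:=E_J\cup(S^1\times D^3)$ obtained by surgery on $J$ fibres over $S^1$. The fibre is the 6-fold cyclic branched cover of the trefoil, and the monodromy is a generating covering transformation. This branched cover is the Brieskorn manifold $\Sigma(2,3,6)$, a circle bundle over the torus with Euler number $\pm1$~\cite{Milnor}.

Hence $N$ is a $K(\Gamma,1)$ and $\Gamma=H\rtimes\langle t\rangle$, where the commutator subgroup $H$ is the integral Heisenberg group. In other words, $H$ is free nilpotent of class two on two generators. We have
\[ H^{\ab}=\A(J)\cong\Lambda/(t^2-t+1)\cong\Z[\omega], \]
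where $\omega$ is a primitive sixth root of unity. The map $t-1$ is invertible on $H^{\ab}$, while $t$ acts trivially on the centre $[H,H]\cong\bigwedge^2H^{\ab}$. The centraliser of $t$ is therefore
\[ Z=[H,H]\times\langle t\rangle\cong\Z^2. \]

Let $P$ be a torus, and let $B$ be the mapping cylinder of a map $P\to N$ inducing $Z\leq\Gamma$. Then $H_4(B/P)\cong H_4(N)\cong\Z$, where $N$ is oriented compatibly with $E_J$. We write $\deg(F,\phi)\in\Z$ for the Hurewicz image of $\Xi(F,\phi)$.

\begin{proposition}\label{prop:nil}
The following hold.
\begin{enumerate}
\item Every $\Gamma$-colouring of $J$ acts on $H^{\ab}$ as multiplication by some $a\in\Z[\omega]$, and has degree $|a|^4$. Every $a\in\Z[\omega]$ occurs.
\item Every $\Gamma$-colouring of $-J$ or of $J^r$ has degree at most zero.
\end{enumerate}
\end{proposition}

\begin{proof}
A colouring of $J$ or $J^r$ is an endomorphism $\phi$ of $\Gamma$ with $\phi(t)=t^\varepsilon$, where $\varepsilon=1$ for $J$ and $\varepsilon=-1$ for $J^r$. It is induced by a map $N\to B$ sending $S^1\times D^3$ into $P$. Its degree is therefore the integer by which $\phi$ acts on $H_4(\Gamma)$. The Lyndon--Hochschild--Serre spectral sequence gives natural isomorphisms
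\[ H_4(\Gamma)\cong H_1(\Gamma/H)\otimes H_3(H)\cong H_1(\Gamma/H)\otimes H_2(H^{\ab})\otimes[H,H]. \]
Let $\delta$ be the determinant of the map induced by $\phi$ on $H^{\ab}\cong\Z^2$. Then $\phi$ acts on the three factors by $\varepsilon$, $\delta$ and $\delta$, so the degree is $\varepsilon\delta^2$. This proves (2) for $J^r$, and by Lemma~\ref{lem:invariance} also for $-J$. When $\varepsilon=1$ the induced map is $\Lambda$-linear, so it is multiplication by some $a$, and $\delta=|a|^2$.

It remains to realise a given $a$. Because $H$ is free nilpotent, multiplication by $a$ lifts to an endomorphism of $H$. The lifts form a torsor for the group $\Hom(H^{\ab},[H,H])$. If $\kappa$ denotes conjugation by $t$ on $H$, then $\psi\mapsto\kappa\psi\kappa^{-1}$ is an affine map of this torsor. Its linear part $T$ is precomposition with multiplication by $\omega^{-1}$. Since $T-1$ is invertible, the affine map has a fixed point. That lift commutes with $\kappa$, and so extends to an endomorphism of $\Gamma$ fixing $t$.
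\end{proof}

\section{A lower bound on the stabilisation distance}\label{sec:bound}

We now show that a colouring which survives a stabilisation keeps its collapse class. The main theorems then follow by counting the colourings that survive.

\subsection{The effect of a stabilisation}

The statement about groups in the next proposition is standard; see for example~\cite{Boyle}. We place the base point away from the handle.

\begin{proposition}\label{prop:stabilise}
Let $F'$ be a stabilisation of $F$. There is a meridian-preserving epimorphism $q\colon\pi(F)\to\pi(F')$ whose kernel is normally generated by $[\mu,g]$, for some $g$ in the commutator subgroup of $\pi(F)$. For every colouring $\phi$ of $F'$,
\[ \Xi(F',\phi)=\Xi(F,\phi\circ q). \]
\end{proposition}

\begin{proof}
Let $h$ be the handle, let $Y$ be a regular neighbourhood of $F\cup h$, and let $X$ be the closure of $S^4\sm Y$. Then $Y$ is $F\times D^2$ with a 4-dimensional 1-handle attached. So $\partial Y\cong(F\times S^1)\#(S^1\times S^2)$ and
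\[ \pi_1(\partial Y)\cong\big(\pi_1(F)\times\langle\mu\rangle\big)*\langle g\rangle, \]
where $g$ runs once over the handle. Multiplying $g$ by a power of $\mu$, we may assume that it has linking number zero with $F$.

Let $Q$ and $Q'$ be the exteriors of $F$ and $F'$ in $Y$, so that $E_F=X\cup Q$ and $E_{F'}=X\cup Q'$. The manifold $Q$ is obtained from a collar on $\partial Y$ by attaching a 3-handle, whose cocore lies along the core arc of $h$. The manifold $Q'$ is obtained from the same collar by attaching a 2-handle, whose cocore lies in $D^2\times\{1/2\}\subseteq h$. Its attaching circle passes round both ends of $h$ and represents $[\mu,g]$. This gives the description of $q$.

It also shows that $\mu$ is central in $\pi_1(Q')$. Thus $\phi$ sends $\pi_1(Q')$ into $Z$, and we may represent $\phi$ by a map $f'\colon E_{F'}\to B$ with $f'(Q')\subseteq P$. Since $\pi_2(P)=0$, the restriction of $f'$ to $X$ extends to a map $f\colon E_F\to B$ with $f(Q)\subseteq P$. This map induces $\phi\circ q$. The two resulting maps $S^4\to B/P$ agree on $X$ and are constant on $Y$, so they are equal.
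\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Let $F$ and $F'$ be equivalent $k$-fold stabilisations of $K$ and $K'$. Applying Proposition~\ref{prop:stabilise} $k$ times, we find $g_1,\dots,g_k$ in the commutator subgroup of $\pi(K)$ such that $\pi(F)$ is the quotient of $\pi(K)$ by the relations $[\mu,g_j]=1$. A colouring $\phi$ as in the statement descends to a colouring of $F$ with the same collapse class. By Lemma~\ref{lem:invariance}, $F'$ has a colouring with this class too. Composing it with $\pi(K')\to\pi(F')$ gives the required $\phi'$, again by Proposition~\ref{prop:stabilise}.
\end{proof}

\subsection{The effect of a finger move}

For regular homotopies we need the following condition on $(\Gamma,t)$:
\begin{equation}\label{eq:star}
\text{if $\gamma\in\Gamma$ and $\gamma t\gamma^{-1}\in Z$, then $\gamma\in Z$.}
\end{equation}
Both groups of Section~\ref{sec:computations} satisfy it. Indeed, each maps onto a group $A\rtimes\langle t\rangle$, with $A=R$ or $A=\Z[\omega]$, in such a way that $Z$ is the preimage of $\langle t\rangle$. If $\gamma$ maps to $(x,t^m)$, then $\gamma t\gamma^{-1}$ maps to $((1-t)x,t)$, and $(1-t)x=0$ forces $x=0$.

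\begin{proposition}\label{prop:finger}
Suppose that $K$ and $K'$ are related by a generic regular homotopy with $k$ finger moves. Then the conclusion of Theorem~\ref{thm:obstruction} holds for every $(\Gamma,t)$ satisfying~\eqref{eq:star}.
\end{proposition}

\begin{proof}
We use two standard facts, both recalled in~\cite[Section~2]{JKRS}. First, the homotopy may be rearranged so that a single immersed sphere $\Sigma$ is obtained from each of $K$ and $K'$, up to isotopy, by $k$ finger moves along disjoint arcs. Second, a finger move along an arc representing $g$ changes the fundamental group of the complement by adding the relation $[\mu,g\mu g^{-1}]=1$.

Let $Y$ be a regular neighbourhood of the union of $K$ and its arcs, containing $\Sigma$. Let $g_1,\dots,g_k$ be the loops running over the arcs, normalised to have linking number zero with $K$. Then $\pi_1(Y\sm\Sigma)$ is generated by $\mu$ and the $g_j$. Define $Y'$ and $g_j'$ in the same way for $K'$, using the same base point near $\Sigma$.

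Let $\phi$ be a colouring of $K$ with every $\phi(g_j)\in Z$. It descends to $\pi_1(S^4\sm\Sigma)$, and then pulls back to a colouring $\phi'$ of $K'$. The relations $[\mu,g'_j\mu (g'_j)^{-1}]=1$ and condition~\eqref{eq:star} imply that $\phi'(g_j')\in Z$. So both $\pi_1(Y\sm\Sigma)$ and $\pi_1(Y'\sm\Sigma)$ are sent into $Z$.

Choose a regular neighbourhood of $\Sigma$ inside $Y\cap Y'$. Its boundary is connected and its fundamental group is sent into $Z$, so Definition~\ref{def:collapse} applies to the exterior of $\Sigma$. The resulting class can be computed from a map that sends the part of the exterior lying in $Y$ into $P$. As in the proof of Proposition~\ref{prop:stabilise}, it therefore equals $\Xi(K,\phi)$. Using $Y'$ instead shows that it equals $\Xi(K',\phi')$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:gluck}, \ref{thm:inverse} and~\ref{thm:finger}}

The \emph{weight} of a vector is the number of its nonzero coordinates. The following lemma belongs to the theory of divisible codes~\cite{Ward}. We include the short proof.

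\begin{lemma}\label{lem:code}
Let $U\subseteq\F_8^n$ be a linear subspace in which every vector has even weight. Then $\dim U\leq n/2$.
\end{lemma}

\begin{proof}
Every nonzero element of $\F_8$ has seventh power $1$, so the hypothesis says that $\sum_ix_i^7=0$ for all $x\in U$. Given $x,y\in U$, the polynomial $\sum_i(y_i+\lambda x_i)^7$ in $\lambda$ has degree at most seven and has eight roots. It is therefore zero, and its linear coefficient gives
\[ \sum_{i=1}^nx_iy_i^6=0. \]
Let $m:=\dim U$. After permuting the coordinates, $U$ has a basis $(e_1,b_1),\dots,(e_m,b_m)$, where $e_1,\dots,e_m$ is the standard basis of $\F_8^m$ and $b_j\in\F_8^{n-m}$. Applying the identity to pairs of basis vectors gives $\sum_ib_{ji}b_{li}^6=\delta_{jl}$. Hence $b_1,\dots,b_m$ are linearly independent, and $m\leq n-m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gluck}]
Let $K_0$, $K_1$, $R$ and $\Gamma$ be as in Section~\ref{sec:CS}. By Lemma~\ref{lem:gluck-sum} and induction, $\#^nK_0$ and $\#^nK_1$ form a Gluck pair. This proves the assertion about the exteriors.

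The $\Gamma$-colourings of $\#^nK_i$ are the tuples $\phi_a:=(\phi_{a_1},\dots,\phi_{a_n})$ with $a\in R^n$. Write $\overline a\in\F_8^n$ for the reduction of $a$ modulo $2$. By Propositions~\ref{prop:additive} and~\ref{prop:CS}, the invariant $\xi$ vanishes on every colouring of $\#^nK_0$, while $\xi(\#^nK_1,\phi_a)$ is the parity of the weight of $\overline a$.

Let $k:=d(\#^nK_0,\#^nK_1)$, and apply Theorem~\ref{thm:obstruction} with $K=\#^nK_1$ and $K'=\#^nK_0$. Let $w_j\in\A(K)=R^n$ be the class of $g_j$. Then $\phi_a(g_j)=\sum_ia_iw_{ji}\in R\leq\Gamma$. Consider the $R$-module
\[ S:=\Big\{a\in R^n\ \Big|\ \sum_{i=1}^na_iw_{ji}=0\text{ for }j=1,\dots,k\Big\}. \]
For $a\in S$, Theorem~\ref{thm:obstruction} gives $\xi(K,\phi_a)=0$. So the image $U$ of $S$ in $\F_8^n$ is a linear subspace in which all weights are even.

As an abelian group, $S$ is the kernel of a homomorphism $\Z^{3n}\to\Z^{3k}$. It is therefore a direct summand of $\Z^{3n}$ of rank at least $3(n-k)$, and $U\cong S/2S$ has at least $8^{n-k}$ elements. Lemma~\ref{lem:code} now gives
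\[ n-k\leq\dim U\leq n/2, \]
that is, $k\geq n/2$.

Finally we verify Remark~\ref{rem:further}(1). All that we used about $K'$ is that $\xi$ vanishes on its colourings. This is also true of $-K'$, by Lemma~\ref{lem:invariance}. The reverse and the mirror image of $K'$ have Alexander modules annihilated by $t^3-t^2+2t-1$, which is nonzero in the domain $R$. These modules admit no nonzero homomorphism to $R$. Hence every colouring of these two knots has image $\langle t\rangle$, and again $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Let $\Gamma$ be as in Section~\ref{sec:nil}, and let $K'$ be $-J_n$ or $J_n^r$. By Propositions~\ref{prop:additive} and~\ref{prop:nil}, every colouring of $K'$ has degree at most zero.

Suppose that $k:=d(J_n,K')<n$. Apply Theorem~\ref{thm:obstruction} with $K=J_n$, and let $w_j\in\A(J_n)=\Z[\omega]^n$ be the class of $g_j$. There is a nonzero $a\in\Z[\omega]^n$ with $\sum_ia_iw_{ji}=0$ for all $j$. By Proposition~\ref{prop:nil}, there is a colouring $\phi$ of $J_n$ that induces multiplication by $a_i$ on the Alexander module of the $i$th summand. Each $\phi(g_j)$ lies in $[H,H]$ and so commutes with $t$. Therefore some colouring of $K'$ has degree
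\[ \deg(J_n,\phi)=\sum_{i=1}^n|a_i|^4>0, \]
which is a contradiction. Thus $d(J_n,K')\geq n$.

For the upper bound, Satoh~\cite{Satoh} proved that a twist spin of a knot with bridge number $b$ becomes smoothly unknotted after $b-1$ stabilisations. So one stabilisation unknots each of $J$, $-J$ and $J^r$. It follows that $J_n$ and $K'$ both have $n$-fold stabilisations that are smoothly isotopic to the unknotted surface of genus $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finger}]
Let $k$ be the number of finger moves. Both groups $\Gamma$ satisfy~\eqref{eq:star}, so the two preceding proofs of lower bounds apply with Proposition~\ref{prop:finger} in place of Theorem~\ref{thm:obstruction}.
\end{proof}

\end{document}
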